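\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bX}{\overline{X}}

\begin{document}

\title{Kneser's Theorem for Bases of Linear Matroids:\\ The Schrijver--Seymour Conjecture over Every Field and Every Abelian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
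Give every element of a matroid a weight in an abelian group. In 1990, Schrijver and Seymour conjectured a lower bound on the number of distinct weights of bases that generalizes Kneser's addition theorem. The conjecture is known for cyclic groups whose order is a prime power or a product of two primes, and for uniform matroids with parallel elements added.

We prove the conjecture for every matroid that is representable over a field, with no restriction on the field, its characteristic, or the group. The case of non-representable matroids remains open.

The main obstacle is that contracting an element can make the set of weights periodic, with a period that depends on the element. We overcome it with two ideas that resemble those Chen, Mao, and Zhang used for long arithmetic progressions.
\begin{itemize}
\item We use greedy subsystems. They keep only those bases that can be traced from a prescribed first vector, and they lose nothing in the quantity to be bounded.
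\item We refine a period iteratively. Each step replaces a subgroup by its intersection with the period of a carefully chosen vector, and the costs of the steps telescope.
\end{itemize}
\end{abstract}

\section{Introduction}
Let $M$ be a matroid on a finite set $E$ with rank function $\rk$. Let $G$ be an abelian group and let $w: E \to G$. The set of basis weights of $M$ is
\[
    w(M) = \Big\{\sum_{e \in B} w(e) : B \text{ is a basis of } M\Big\}.
\]
The stabilizer of a finite non-empty set $W \subseteq G$ is the subgroup $\{g \in G: W + g = W\}$.

If $M$ is a direct sum of matroids of rank one, then $w(M)$ is a sumset, and its size is governed by the following classical theorem.

\begin{theorem}[Kneser~\cite{Kne53}]\label{thm:kneser}
Let $A_1, \ldots, A_r$ be finite non-empty subsets of an abelian group, and let $H$ be the stabilizer of their sum. Then
\[
    |A_1 + \cdots + A_r| \geq \sum_{i=1}^r |A_i + H| - (r-1)|H|.
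\]
\end{theorem}

Schrijver and Seymour~\cite{SS90} proposed an extension to all matroids. We state it in the form given in~\cite{DGM09}.

\begin{conjecture}[Schrijver--Seymour]\label{conj:ss}
Let $H$ be the stabilizer of $w(M)$. Then
\begin{equation}\label{eq:ss}
    |w(M)| \geq |H|\Big(\sum_{Q \in G/H} \rk(w^{-1}(Q)) - \rk(E) + 1\Big).
\end{equation}
\end{conjecture}

The known cases restrict either the group or the matroid severely.
\begin{itemize}
\item Special groups. Schrijver and Seymour~\cite{SS90} proved the conjecture when $|G|$ is prime. DeVos, Goddyn, and Mohar~\cite{DGM09} extended this to cyclic groups whose order is a prime power or a product of two primes.
\item Special matroids. The main theorem of~\cite{DGM09} is the conjecture for uniform matroids with parallel elements added. This case already contains Kneser's theorem and the Erd\H{o}s--Ginzburg--Ziv theorem.
\end{itemize}
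The conjecture has recently drawn attention in combinatorial optimization~\cite{LX24,HIMOS24,GMOSY25}, where it is connected with finding a basis of prescribed weight. To our knowledge, it has remained open even for binary matroids.

\subsection{Our Contribution}
\begin{theorem}\label{thm:main}
Let $M$ be a matroid that is representable over some field, let $G$ be any abelian group, and let $w: E \to G$. Then~\eqref{eq:ss} holds.
\end{theorem}

Theorem~\ref{thm:main} covers all graphic, binary, ternary, and transversal matroids. It contains the main theorem of~\cite{DGM09}, because uniform matroids are representable over every infinite field. Our proof does not extend to non-representable matroids, and we explain why in Section~\ref{sec:conclude}. The only external result it uses is Theorem~\ref{thm:kneser}.

\medskip
\noindent\textbf{Remark.} In positive characteristic, linear dependence and the group law can interact, and this produces tight examples that are not sumsets. Let $r \geq 2$ and $G = \mathbb{F}_p^r$. Take every non-zero vector of $\mathbb{F}_p^r$, weighted by itself, and add $r-1$ independent vectors of weight $0$. The weight of a basis is the sum of a non-empty independent set, so it is not $0$. The right-hand side of~\eqref{eq:ss} with $H = 0$ is $|G| - 1$, and one checks that $w(M) = G \setminus \{0\}$.

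\subsection{Technique Overview}
\subsubsection{The Obstacle to a Direct Induction}
The natural induction, which goes back to~\cite{SS90}, contracts an element $b$. If $L(b)$ is the set of weights whose classes span $b$, then $w(M) \supseteq L(b) + w(M/b)$, and the sum of the ranks of the weight classes drops by exactly $|L(b)|$. For a group of prime order, the Cauchy--Davenport theorem then finishes the proof.

For a general group, $w(M)$ may have a trivial stabilizer while $L(b) + w(M/b)$ has a non-trivial one for every $b$. Passing to a quotient group is then expensive. A coset of weights may span $b$ although no single weight in it does, and every such coset loses one unit of rank in the contraction.

\subsubsection{Overview of Our Technical Contribution}
Chen, Mao, and Zhang~\cite{CMZ25} gave constructive proofs of S\'ark\"ozy's finite addition theorems. They keep only the sums that can be traced greedily. They also avoid finding the right period in one step: they repeatedly replace the current common difference by a divisor of it, using a suitable pair of elements, and they balance the costs of the steps. We use none of their theorems, but parts of our proof resemble these two techniques.

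\paragraph{Greedy subsystems.} We work with a subspace $F_g$ for each weight $g$. The greedy subsystem at a vector $b$ commits to $b$ first and leaves the remaining choices to the quotient space. It has a period $S_b$. Most of the proof is devoted to showing that committing to $b$ and dividing by $S_b$ never decreases a quantity that we call the excess. The conjecture follows by committing to one vector after another.

\paragraph{Refining the period.} We count holes, which measure how far the subspaces are from being periodic under a subgroup $K$. To find holes, we choose a vector $b$ with $K \not\leq S_b$ and replace $K$ by $J = K \cap S_b$. The greedy subsystem at $b$ supplies the holes between $J$ and $K$, and the process continues with $J$. A step is weighted by $|K| - |J|$, so the weights add up to $|K|-1$. Carried out directly, this gives a bound with a constant loss (Section~\ref{sec:refine}).

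\paragraph{Removing the loss with pairs.} An exact estimate for a pair of vectors (Section~\ref{sec:pair}) removes the loss. When the index of $J$ in $K$ is composite, it is at least $4$, which is just enough to absorb the constant. When all available indices are prime, an exchange argument shows that nothing is lost. The comparison of two cosets in the proof of Lemma~\ref{lem:pair} is modeled on DeVos's proof of Kneser's theorem~\cite{DeV14}.

\subsection{Other Related Work}
Liu and Xu~\cite{LX24} observed that Conjecture~\ref{conj:ss} implies a proximity bound for bases of prescribed weight. H\"orsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS24} formulated a more general proximity conjecture, which was studied further in~\cite{GMOSY25}. Liu, Oki, and Xu~\cite{LOX26} recently proved it, together with its weighted version. Proximity for integer weights was studied by Eisenbrand, Rohwedder, and W\k{e}grzycki~\cite{ERW24}. These results bound the distance to a basis whose weight is known to occur. Conjecture~\ref{conj:ss} asks how many weights must occur.

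\subsection{Paper Outline}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:systems} defines greedy subsystems and holes, and states the theorem that we prove by induction. Section~\ref{sec:refine} refines periods iteratively, and Section~\ref{sec:pair} proves the estimate for pairs. Section~\ref{sec:together} completes the induction and proves Theorem~\ref{thm:main}. Section~\ref{sec:app} gives two applications, and Section~\ref{sec:conclude} concludes.

\section{Notations}\label{sec:pre}
Until Subsection~\ref{subsec:final}, $G$ is a finite abelian group, and all vector spaces are finite-dimensional over an infinite field. In particular, no vector space is a finite union of proper subspaces.

We write $J \leq K$ if $J$ is a subgroup of $K$, and $0$ for the trivial subgroup. A set $A \subseteq G$ is $K$-periodic if $A + K = A$. For a subspace $X$ and a vector $b$, we abbreviate $X + \langle b \rangle$ to $X + b$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise, and $x_+ = \max\{x, 0\}$.

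We use the following fact without further mention.

\begin{observation}
If a vector of a basis lies in a sum of subspaces, then it can be replaced by a vector from one of these subspaces so that the result is again a basis.
\end{observation}

\section{Greedy Subsystems and Holes}\label{sec:systems}
\subsection{Systems}
\begin{definition}
A system $\Sy$ over $G$ consists of a vector space $V$, subspaces $(F_g)_{g \in G}$ whose sum is $V$, and non-empty sets $L_1, \ldots, L_s \subseteq G$ called lists. Its dimension is $\dim V$, and its rank is $r = \dim V + s$.

A solution consists of a basis of $V$, a weight $g$ with $v \in F_g$ for each basis vector $v$, and one element from each list. Its value is the sum of these $r$ group elements. We write $W(\Sy)$ for the set of values.
\end{definition}

For $Q \subseteq G$, let $F_Q = \sum_{g \in Q} F_g$. For $J \leq G$, the quotient $\Sy/J$ is the system over $G/J$ with subspaces $(F_Q)_{Q \in G/J}$ and with the lists reduced modulo $J$. Its values are those of $\Sy$ reduced modulo $J$. We define
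\[
    n(J) = \sum_{Q \in G/J} \dim F_Q + \sum_{i=1}^s \frac{|L_i + J|}{|J|}.
\]

A subgroup $J$ is \emph{open} if it meets $W(\Sy)$, and \emph{closed} otherwise. For $0 \neq \Gamma \leq G$, we say that $\Sy$ is \emph{$\Gamma$-primitive} if $0 \notin W(\Sy)$ and every non-trivial subgroup of $\Gamma$ is open. Note that if $0 \notin W(\Sy)$, $\Gamma$ is open, and $S$ is a maximal closed subgroup of $\Gamma$, then $\Sy/S$ is $\Gamma/S$-primitive.

\subsection{Greedy Subsystems}
For $b \in V$, let $L(b) = \{g : b \in F_g\}$. A \emph{point} is a non-zero vector $b$ with $L(b) \neq \emptyset$.

\begin{definition}
Let $b$ be a point. The greedy subsystem $\Sy^b$ has the space $V/\langle b \rangle$, the images $\bF_g$ of the subspaces $F_g$, and the lists $L_1, \ldots, L_s, L(b)$.
\end{definition}

The system $\Sy^b$ has the same rank as $\Sy$, and its dimension is smaller by one. Its values are exactly the values of those solutions of $\Sy$ that have $b$ as a basis vector. We write
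\[
    W(\Sy^b) = L(b) + R(b),
\]
where $R(b)$ is the set of values of $\Sy^b$ with the list $L(b)$ removed. Let $n_b$ denote the function $n$ of $\Sy^b$. Since $\dim F_Q = \dim \bF_Q + [b \in F_Q]$, we have
\[
    n_b(0) = n(0) \qquad \text{and} \qquad n_b(J) \leq n(J) \text{ for every } J.
\]

\subsection{Holes and Excess}
Some lists of a system may be designated as \emph{ignored}. Given subgroups $J \leq K$ and a subspace $X \subseteq V$, the number of holes between $J$ and $K$ modulo $X$ is
\[
    \Delta_{J,K}(X) = \sum_{Q \in G/J} \big(\dim (F_{Q+K} + X) - \dim(F_Q + X)\big) + \sum_{L_i \text{ not ignored}} \frac{|L_i + K| - |L_i + J|}{|J|}.
\]
We write $\Delta_K(X)$ for $\Delta_{0,K}(X)$, and $\Delta_K(b)$ for $\Delta_K(\langle b \rangle)$. Observe that $\Delta_{J,K}(X)$ equals $\Delta_{K/J}(X)$ computed in $\Sy/J$. If $X$ contains a point $b$, then it also equals $\Delta_{J,K}(X/\langle b \rangle)$ computed in $\Sy^b$ with $L(b)$ ignored.

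\begin{lemma}\label{lem:holes}
The following hold for any choice of ignored lists.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $J \leq K$, then $\Delta_K(X) = \Delta_J(X) + |J|\,\Delta_{J,K}(X)$.
\item For any vector $b$, the difference $\Delta_{J,K}(X) - \Delta_{J,K}(X+b)$ is the number of cosets $Q \in G/J$ with $b \in F_{Q+K} + X$ and $b \notin F_Q + X$.
\item If $J = K \cap S$, then $\Delta_{J,K}(X) \geq \Delta_{S,K+S}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow directly from the definition. For (iii), fix a coset $R$ of $K+S$. Arrange the $J$-cosets in $R$ in a grid whose rows are the $K$-cosets and whose columns are the $S$-cosets. For a column $C$, the space $(F_R + X)/(F_C + X)$ is generated by the images of the spaces $(F_P + X)/(F_{P \cap C} + X)$ over all rows $P$. Hence its dimension is at most the sum of their dimensions. Similarly, if a list meets $R$ but misses $C$, then it meets some row $P$ but misses $P \cap C$. Now sum over $C$ and $R$.
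\end{proof}

In particular, for any subgroups $K$ and $S$ and any subspaces $X \subseteq X'$, we have
\begin{equation}\label{eq:refine}
    \Delta_K(X) \geq \Delta_J(X) + |J|\,\Delta_{S,K+S}(X'), \qquad \text{where } J = K \cap S.
\end{equation}

Fix $\Gamma \leq G$ and an integer $m$ with $n(\Gamma) \leq m + r - 1$. We call such an $m$ \emph{admissible}. For $J \leq \Gamma$ and a point $b$, define
\[
    d = n(0) - m|\Gamma| \qquad \text{and} \qquad d_b(J) = n_b(J) - m|\Gamma/J|.
\]
We call $d$ the \emph{excess} of $\Sy$. The same $m$ is admissible for $\Sy^b/J$ and $\Gamma/J$, and the excess of that system is $d_b(J)$. Note that $d_b(0) = d$. For $J \leq K \leq \Gamma$ and no ignored lists, the definitions give
\begin{equation}\label{eq:identity}
    |K/J|\, d_b(K) = d_b(J) + \Delta_{J,K}(b) + \frac{|L(b)+K| - |L(b)+J|}{|J|}.
\end{equation}

\subsection{The Inductive Statement}
\begin{theorem}\label{thm:ind}
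Let $\Sy$ be a $\Gamma$-primitive system of rank $r$, and let $m$ be admissible.
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item $d \leq r - 2$.
\item If no list is ignored, then $\Delta_K(e) \geq (|K|-1)d$ for every point $e$ and every $K \leq \Gamma$.
\item If $u$ lists are ignored, then for every subspace $X$ and every $0 \neq K \leq \Gamma$,
\[
    \Delta_K(X) \geq (|K|-1)(d + 1 - 2\dim X - u) + 1.
\]
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:ind} by induction on the dimension, simultaneously for all $G$, $\Gamma$, and $m$. Two reformulations will be useful. For the smallest admissible $m$ and no ignored lists, we have $d = |\Gamma|(r-1) - \Delta_\Gamma(0)$. So (I) is equivalent to
\begin{equation}\label{eq:I}
    \Delta_\Gamma(0) \geq (|\Gamma|-1)(r-1) + 1.
\end{equation}
Also, (II) and~\eqref{eq:identity} imply that
\begin{equation}\label{eq:monotone}
    d_e(K) \geq d \quad \text{for every point $e$ and every $K \leq \Gamma$.}
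\end{equation}

\begin{lemma}\label{lem:base}
Statement {\normalfont(I)} holds in dimension $0$.
\end{lemma}
\begin{proof}
We prove $\Delta_K(0) \geq (|K|-1)(r-1)+1$ for $0 \neq K \leq \Gamma$ by induction on $|K|$. Choose $\ell_i \in L_i$ whose sum lies in $K$, and let $A_i = L_i \cap (\ell_i + K)$. The sum of the sets $A_i$ lies in $K \setminus \{0\}$, so its stabilizer $J$ is a proper subgroup of $K$. Let $k = |K/J|$ and $a_i = |A_i + J|/|J|$. Theorem~\ref{thm:kneser} gives $\sum_i a_i - (r-1) \leq k-1$. Therefore,
\[
    \Delta_{J,K}(0) \geq \sum_i (k - a_i) \geq (k-1)(r-1)+1.
\]
Moreover, $\Delta_J(0) \geq (|J|-1)(r-1)$, trivially if $J = 0$ and by induction otherwise. Now apply Lemma~\ref{lem:holes}(i).
\end{proof}

\begin{lemma}\label{lem:ignore}
Suppose that {\normalfont(I)} holds in dimension $\rho$. Then every $K$-primitive system of dimension $\rho$ and rank $r$ with $u$ ignored lists satisfies
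\[
    \Delta_K(0) \geq (|K|-1)(r-1-u)+1.
\]
In particular, {\normalfont(III)} holds in dimension $\rho$ for $X = 0$.
\end{lemma}
\begin{proof}
We use induction on $|K|$. Take a solution with value in $K$. Shrink each ignored list to its intersection with the $K$-coset of the element that this solution takes from it. Let $J$ be a maximal closed subgroup of $K$ for the resulting system, and let $k = |K/J|$. Apply~\eqref{eq:I} to its quotient by $J$. Each shrunk list contributes at most $k-1$ holes, so $\Delta_{J,K}(0) \geq (k-1)(r-1-u)+1$. As before, we add $\Delta_J(0) \geq (|J|-1)(r-1-u)$ using Lemma~\ref{lem:holes}(i). The last assertion follows from $r - 1 \geq d+1$.
\end{proof}

A system of dimension $0$ has no points, so Theorem~\ref{thm:ind} holds in dimension $0$. \emph{From now until the end of its proof, we fix $\rho \geq 1$ and assume that Theorem~\ref{thm:ind} holds in all smaller dimensions.}

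\subsection{Saturated Systems}
An \emph{enlargement} of a $\Gamma$-primitive system replaces one subspace $F_h$ by $F_h + v$, where $v \in F_{h+\Gamma} \setminus F_h$, in such a way that $0$ does not become a value. The result is $\Gamma$-primitive, $m$ remains admissible, and $d$ increases by $1$. A system is \emph{saturated} if it has no enlargement.

In an enlargement, $\dim(F_{h+K}+X)$ increases by at most one, and if it increases, then so does $\dim(F_h + X)$. So $\Delta_K(X)$ increases by at most $|K|-1$. Consequently, each of (I), (II), and (III) for the enlarged system implies the same statement for the original one. It therefore suffices to treat saturated systems.

Let $\Sy$ be a saturated $\Gamma$-primitive system of dimension $\rho$. The \emph{period} of a point $b$ is
\[
    S_b = \{g \in \Gamma : L(b) + g = L(b)\}.
\]

\begin{lemma}\label{lem:saturated}
Let $b$ be a point.
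\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $h \in (L(b) + \Gamma) \setminus L(b)$, then $-h \in R(b)$.
\item A subgroup $J \leq \Gamma$ is closed for $\Sy^b$ if and only if $J \leq S_b$. In particular, if $S_b \neq \Gamma$, then $\Sy^b/S_b$ is $\Gamma/S_b$-primitive.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), adding $b$ to $F_h$ must create the value $0$, and every new value lies in $h + R(b)$. For (ii), if $J \leq S_b$, then $L(b) + R(b)$ is $J$-periodic and avoids $0$, so it avoids $J$. Conversely, if it avoids $J$, then $-h \notin R(b)$ for every $h \in L(b) + J$, and (i) gives $L(b) + J = L(b)$.
\end{proof}

For each weight $g$ with $F_g \neq 0$, fix a point $b_g \in F_g$ that lies in no subspace $F_h$ with $F_h \not\supseteq F_g$. Then
\[
    L(b_g) = \{h : F_h \supseteq F_g\}.
\]
For $0 \neq K \leq \Gamma$, the \emph{$K$-index} of $g$ is the index of $K \cap S_{b_g}$ in $K$.

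\begin{lemma}\label{lem:index}
Let $0 \neq K \leq \Gamma$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Some weight has $K$-index greater than $1$.
\item If $h \in L(b_g)$ and $h + K \not\subseteq L(b_g)$, then $h$ has $K$-index greater than $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then $F_h \supseteq F_g$ whenever $h \in g + K$. As $\rho \geq 1$, the set $W(\Sy)$ is then $K$-periodic. This is impossible, because it meets $K$ and avoids $0$. For (ii), note that $h \in L(b_h) \subseteq L(b_g)$, so $L(b_h)$ is not $K$-periodic.
\end{proof}

Finally, we define
\[
    D = \min\{d_b(J) : b \text{ is a point and } J \leq S_b\}.
\]
Taking $J = 0$ shows that $D \leq d$. Our goal is to prove that $D = d$.

\section{Refining the Period Iteratively}\label{sec:refine}
Throughout this section, $\Sy$ is a saturated $\Gamma$-primitive system of dimension $\rho$. We prove (III) with $D$ in place of $d$.

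\begin{lemma}\label{lem:refine}
Let $0 \neq K \leq \Gamma$, let $X$ be a subspace of dimension $t \geq 1$, and suppose that $u$ lists are ignored. Then
\[
    \Delta_K(X) \geq (|K|-1)(D + 1 - 2t - u) + 1.
\]
\end{lemma}

The following consequence is needed both within the proof and later.

\begin{lemma}\label{lem:surplus}
Let $b$ be a point and let $0 \neq J \leq S_b$. Suppose that Lemma~\ref{lem:refine} holds for the subgroup $J$. Let $x \notin \langle b \rangle$, and let $\xi$ be the number of $J$-cosets $Q$ such that $x \in F_Q + b$ but $x \notin F_h + b$ for every $h \in Q$. Then
\[
    d_b(J) \geq D + \xi - 2.
\]
\end{lemma}
\begin{proof}
Ignore no list. By Lemma~\ref{lem:holes}(ii) and Lemma~\ref{lem:refine},
\[
    \Delta_J(b) \geq \xi|J| + \Delta_J(\langle b, x \rangle) \geq \xi|J| + (|J|-1)(D-3) + 1.
\]
By~\eqref{eq:identity}, $|J|\,d_b(J) = d + \Delta_J(b) > |J|(D + \xi - 3)$. The claim follows since $d_b(J)$ is an integer.
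\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Let $T = D + 1 - 2t - u$. We use induction on $|K|$, for all $X$ and all choices of ignored lists. Every proper subgroup $J$ of $K$, including $J = 0$, satisfies $\Delta_J(X) \geq (|J|-1)T$. In view of~\eqref{eq:refine}, it is therefore enough to find a subgroup $S$ with $K \not\leq S$ and a subspace $X' \supseteq X$ such that
\begin{equation}\label{eq:goal}
    \Delta_{S,K+S}(X') \geq (|(K+S)/S|-1)\,T + 1.
\end{equation}
We do so in the first three cases. In the last two cases we argue directly.

\medskip
\noindent\textbf{Case 1: $X$ contains a point $b$ with $K \not\leq S_b$.}
Let $S = S_b$. Apply (III) to $\Sy^b/S$, the subgroup $(K+S)/S$, and the subspace $X/\langle b \rangle$, ignoring $L(b)$ as well. The excess of this system is at least $D$, and $D + 1 - 2(t-1) - (u+1) \geq T$. This gives~\eqref{eq:goal} with $X' = X$.

\medskip
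In the remaining cases, $L(x)$ is $K$-periodic for every point $x \in X$. Hence
\begin{equation}\label{eq:Xperiodic}
    F_h \cap X \text{ depends only on the coset } h + K.
\end{equation}
Among the weights of $K$-index greater than $1$, choose $g$ with $\dim F_g$ maximum. Let
\[
    b = b_g, \qquad S = S_b, \qquad J = K \cap S, \qquad H = K + S, \qquad k = |K/J| = |H/S|.
\]
Note that $b \notin X$. By Lemma~\ref{lem:index}(ii), applied to each element of $h + S$, and by the choice of $g$,
\begin{equation}\label{eq:maximal}
    F_{h+S} = F_h = F_g \quad \text{whenever } h \in L(b) \text{ and } h + K \not\subseteq L(b).
\end{equation}
Bars denote images in $V/\langle b \rangle$, so $\dim \bX = t$. The system $\Sy_1 = \Sy^b/S$ is $\Gamma/S$-primitive, and its excess is $d_b(S) \geq D$.

\medskip
\noindent\textbf{Case 2: $\bX$ contains a point $x$ of $\Sy_1$ such that $H/S$ is open for $\Sy_1^x$.}
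Let $S'/S$ be a maximal closed subgroup of $\Gamma/S$ for $\Sy_1^x$. Then $K \not\leq S'$. The quotient of $\Sy_1^x$ by $S'/S$ is $\Gamma/S'$-primitive, and its excess is at least $D$ by~\eqref{eq:monotone} for $\Sy_1$. Apply (III) to this quotient and the subspace $\bX/\langle x \rangle$, ignoring both new lists as well. Since $D + 1 - 2(t-1) - (u+2) = T$, we obtain~\eqref{eq:goal} for $S'$ and $X' = X + b$.

\medskip
\noindent\textbf{Case 3: Case 2 does not apply, and some $H$-coset contains $S$-cosets $Q$ and $Q'$ with $\bF_Q \cap \bX \not\subseteq \bF_{Q'}$.}
Take $x \in (\bF_Q \cap \bX) \setminus \bF_{Q'}$ and add it to $\bF_{Q'}$. This does not create the value $0$. Indeed, a new solution of value $0$ could be taken to use $x$ with weight $Q'$, and changing this weight to $Q$ would put us in Case~2. So we have an enlargement of $\Sy_1$. Its excess is at least $D+1$, and its holes modulo $\bX$ are unchanged. Applying (III) to it, with $L(b)$ ignored as well, gives~\eqref{eq:goal} with $X' = X + b$.

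\medskip
In the remaining cases, for every $H$-coset $R$, the subspace
\[
    Z_R = \bF_Q \cap \bX
\]
is the same for all $S$-cosets $Q \subseteq R$. Let $\lambda = (|L(b)+K| - |L(b)|)/|S|$, which is a positive integer. Applying (III) to $\Sy_1$ without ignoring $L(b)$, and then Lemma~\ref{lem:holes}(iii), we get
\begin{equation}\label{eq:inner}
    \Delta_{J,K}(X+b) + \lambda \geq (k-1)T + 1.
\end{equation}

\medskip
\noindent\textbf{Case 4: $S \neq J$.}
Let $h \in (L(b) + K) \setminus L(b)$, and take $h' \in L(b) \cap (h+K)$. We claim that $b \notin F_h + X$. Otherwise $b = v + x$ with $v \in F_h$ and $x \in X \setminus F_h$. The image of $x$ lies in $Z_{h+H} \subseteq \bF_{h'+S}$. By~\eqref{eq:maximal}, $x \in F_{h'} + b = F_{h'}$, which contradicts~\eqref{eq:Xperiodic}.

The claim and Lemma~\ref{lem:holes}(ii) give $\Delta_K(X) \geq \Delta_K(X+b) + \lambda|S|$. By induction, $\Delta_J(X+b) \geq (|J|-1)(T-2)$. Together with~\eqref{eq:inner}, these yield
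\begin{align*}
    \Delta_K(X) &\geq \lambda|S| + (|J|-1)(T-2) + |J|\big((k-1)T + 1 - \lambda\big)\\
    &= (|K|-1)T + \lambda(|S| - |J|) - |J| + 2.
\end{align*}
This suffices, because $|S| \geq 2|J|$.

\medskip
\noindent\textbf{Case 5: $S = J$, and hence $H = K$.}
Suppose first that for some $K$-coset $R$, some vector of $Z_R$ lies in no $\bF_h$ with $h \in R$. Then $J \neq 0$, and Lemma~\ref{lem:surplus} applies with $\xi \geq k$. So $\Sy_1$ has excess at least $D + k - 2$. Applying (III) to $\Sy_1$ with $L(b)$ ignored as well, we get
\[
    \Delta_{J,K}(X) \geq \Delta_{J,K}(X+b) \geq (k-1)(T + k - 3) + 1 = (k-1)T + (k-2)^2.
\]
Since $\Delta_J(X) \geq (|J|-1)T + 1$ by induction, Lemma~\ref{lem:holes}(i) finishes the proof.

Otherwise, every $Z_R$ is a union of the subspaces $\bF_h \cap \bX$ with $h \in R$, so it equals one of them. Let $y_R = \dim(F_h \cap X)$ for $h \in R$, which is well defined by~\eqref{eq:Xperiodic}. Let $\theta_R = [R \cap L(b) \neq \emptyset]$. For every $h \in R$, we have
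\[
    \dim(\bF_h \cap \bX) = y_R + [b \in F_h + X] - [b \in F_h].
\]
We deduce that
\begin{equation}\label{eq:Z}
    \dim Z_R \leq y_R + [b \in F_R + X] - \theta_R.
\end{equation}
This is immediate if $R$ is disjoint from $L(b)$ or contained in $L(b)$. Otherwise, take $h \in R \cap L(b)$. Then~\eqref{eq:maximal} gives $Z_R = \bF_h \cap \bX$, whose dimension is $y_R$.

Now let $h \in R$. We have $\dim(F_h + X) = \dim F_h + t - y_R$ and $\dim(\bF_{h+J} + \bX) = \dim \bF_{h+J} + t - \dim Z_R$. Hence~\eqref{eq:Z} is equivalent to
\begin{align*}
    \dim(F_R + X) - \dim(F_h + X) \geq{}& \big(\dim \bF_{h+J} - \dim \bF_h\big)\\
    &+ \big(\dim(\bF_R + \bX) - \dim(\bF_{h+J} + \bX)\big) + \theta_R - [b \in F_h].
\end{align*}
Summing over all $h \in G$ and adding the contributions of the lists gives
\[
    \Delta_K(X) \geq \Delta_J(b) + |J|\big(\Delta_{J,K}(X+b) + \lambda\big).
\]
By induction and $t \geq 1$, we have $\Delta_J(b) \geq (|J|-1)T$. The lemma follows from~\eqref{eq:inner}.
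\end{proof}

\section{An Exact Bound for Pairs}\label{sec:pair}
\subsection{Primitive Systems}
Consider a system with a distinguished list $A$ and a point $e$, and let $A' = L(e)$. We say that a $K$-coset is \emph{split} if it meets both $A$ and $A'$ but does not meet $A \cap A'$. Define
\[
    B_K = \big\{h \in (A+K) \setminus A : h \notin A' \text{ or } h + K \text{ is not split}\big\}.
\]
Thus $B_K$ is the set of holes of $A$, except those that $A'$ fills in split cosets. The next lemma strengthens (II) by showing that the filled holes are not needed.

\begin{lemma}\label{lem:pair}
Consider a $\Gamma$-primitive system of dimension less than $\rho$, in which $A$ is the only ignored list. For every $K \leq \Gamma$,
\begin{equation}\label{eq:pair}
    \Delta_K(e) + |B_K| \geq (|K|-1)d.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|K|$. The case $K = 0$ is trivial.

\medskip
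\noindent\textbf{Case (i): no solution with value in $K$ uses $e$ with a weight in a split coset.}
Let $\sigma$ be the number of split cosets. In each of them, choose $h \in A$ and add $e$ to $F_h$. By assumption, this does not create the value $0$. The excess increases by $\sigma$, and $\Delta_K(e)$ is unchanged. By (II),
\[
    \Delta_K(e) + |A + K| - |A| \geq (|K|-1)(d + \sigma).
\]
Each split coset contains at most $|K|-1$ elements of $A'$, so~\eqref{eq:pair} follows.

\medskip
\noindent\textbf{Case (ii): some solution with value in $K$ uses $e$ with a weight in a split coset $Q'$.}
Let $Q$ be the $K$-coset of the element that this solution takes from $A$. If $Q$ is also split, then we can interchange the roles of $Q$ and $Q'$, and the value remains in $K$. So we may assume that $Q$ is not split or that $|A' \cap Q| \leq |A' \cap Q'|$.

In the greedy subsystem at $e$, shrink $A$ to $A \cap Q$ and $A'$ to $A' \cap Q'$. The subgroup $K$ is still open. Let $J$ be a maximal closed subgroup of $K$, and let $k = |K/J|$. Let $a$ and $a'$ be the numbers of $J$-cosets that meet the two shrunk lists. Applying~\eqref{eq:I} to the quotient by $J$ gives
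\[
    \Delta_{J,K}(e) + (k-a) + (k-a') \geq (k-1)(r-1)+1.
\]
Using (I), we obtain
\begin{equation}\label{eq:pair-top}
    \Delta_{J,K}(e) + (k - a - a') \geq (k-1)(r-2) \geq (k-1)d.
\end{equation}

Next we compare $B_J$ with $B_K$. If $h \in (A + J) \cap A'$ and $h + K$ is split, then $h + J$ is split. So $B_J \subseteq B_K$. Moreover, $B_K$ contains all of $Q \setminus (A+J)$, except for the elements of $A'$ when $Q$ is split. There are at most $|A' \cap Q'| \leq a'|J|$ exceptions, and $B_J \subseteq A + J$. Therefore,
\[
    |B_K| \geq |B_J| + |J|(k - a - a').
\]
Combining this with Lemma~\ref{lem:holes}(i),~\eqref{eq:pair-top}, and the inductive hypothesis for $J$ proves~\eqref{eq:pair}.
\end{proof}

\subsection{Greedy Subsystems with a Larger Period}
We need Lemma~\ref{lem:pair} also when the system has a period outside $K$. For this purpose we rewrite~\eqref{eq:pair} as a sum over cosets.

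Let $k = |K|$. For a $K$-coset $Q$, let $\alpha = |A \cap Q|$ and $\alpha' = |A' \cap Q|$. Let $\widetilde{F}$ denote the image of $F$ modulo $\langle e \rangle$. Define
\begin{align*}
    \chi(Q) &= \sum_{h \in Q} \dim \widetilde{F}_h - \dim \widetilde{F}_Q + \sum_{\text{lists $L$ other than $A$}} (|L \cap Q| - 1)_+,\\
    \mu(Q) &= \begin{cases} \alpha - 1 + \alpha' & \text{if $Q$ is split},\\ (\alpha-1)_+ + (1 - 1/k)\alpha' & \text{otherwise.}\end{cases}
\end{align*}
Note that $k\mu(Q) = (k-1)(\alpha + \alpha') - |B_K \cap Q|$. Expanding the definitions of $\Delta_K(e)$ and $d$ shows that~\eqref{eq:pair} is equivalent to
\begin{equation}\label{eq:pair-sum}
    \sum_{Q \in G/K} \big(\chi(Q) + \mu(Q)\big) \leq (1 - 1/k)\,m|\Gamma|.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\Sy$ be a saturated $\Gamma$-primitive system of dimension $\rho$. Let $b$ and $e$ be linearly independent points, let $K \leq \Gamma$, and let $J = K \cap S_b \neq K$. Then~\eqref{eq:pair} and~\eqref{eq:pair-sum} hold for the system $\Sy^b/J$, the subgroups $K/J \leq \Gamma/J$, the list $A = L(b)/J$, and the image of $e$.
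\end{lemma}
\begin{proof}
Let $S = S_b$ and $k = |K/J|$. By Lemma~\ref{lem:pair}, inequality~\eqref{eq:pair-sum} holds for $\Sy^b/S$ and $(K+S)/S$, with right-hand side $(1-1/k)\,m|\Gamma/S|$. Each coset $R$ of $K+S$ contains $|S/J|$ cosets $Q$ of $K$. So it suffices to show that $\chi(Q) \leq \chi(R)$ and $\mu(Q) \leq \mu(R)$.

The $J$-cosets in $Q$ correspond bijectively to the $S$-cosets in $R$. In passing from the former to the latter, all subspaces and lists can only grow, and $A$ is unchanged because $L(b)$ is $S$-periodic. The quantity $\sum_i \dim P_i - \dim \sum_i P_i$ is non-decreasing in each subspace $P_i$, so $\chi(Q) \leq \chi(R)$.

The inequality for $\mu$ is clear unless $Q$ is split and $R$ is not. In that case $\alpha' \leq k-1$ in $Q$, and $A'$ gains at least one element in $R$, namely an element of $A$. The inequality then follows from $(1-1/k)(\alpha'+1) \geq \alpha'$.
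\end{proof}

\section{Putting Things Together}\label{sec:together}
\subsection{Committing to a Point Does Not Decrease the Excess}
\begin{lemma}\label{lem:D}
Every saturated $\Gamma$-primitive system of dimension $\rho$ satisfies $D = d$.
\end{lemma}
\begin{proof}
Suppose that $D < d$. Choose a point $e$ and a subgroup $K \leq S_e$ with $d_e(K) = D$ and $|K|$ minimum. Then $K \neq 0$, and
\begin{equation}\label{eq:minimal}
    d_b(J) \geq D+1 \quad \text{for every point $b$ and every $J \leq S_b$ with $|J| < |K|$.}
\end{equation}

If some weight has composite $K$-index, choose such a weight $g$ with $\dim F_g$ maximum. Otherwise, choose a weight $g$ of prime $K$-index with $\dim F_g$ maximum, which exists by Lemma~\ref{lem:index}(i). Let
\[
    b = b_g, \qquad J = K \cap S_b, \qquad k = |K/J|.
\]
Since $L(e)$ is $K$-periodic and $L(b)$ is not, $b$ and $e$ are linearly independent.

We first show that
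\begin{equation}\label{eq:constant}
    F_{h+J} = F_h \quad \text{whenever } h \in L(b) \text{ and } h + K \not\subseteq L(b).
\end{equation}
Every $h' \in h + J$ satisfies $F_{h'} \supseteq F_g$ and has $K$-index greater than $1$, by Lemma~\ref{lem:index}(ii). Choose $h' \in h + J$ with $\dim F_{h'}$ maximum. If $F_{h'} = F_g$, we are done. Otherwise, by the choice of $g$, the subgroup $J' = K \cap S_{b_{h'}}$ has prime index in $K$. We have $h' + J' \subseteq L(b_{h'}) \subseteq L(b)$, so $h' + J' + J \subseteq L(b)$ and $J' + J \neq K$. Thus $J \leq J'$. It follows that every subspace with a weight in $h + J$ contains $F_{h'}$, and hence equals it. This proves~\eqref{eq:constant}.

We apply Lemma~\ref{lem:transfer} to $b$, $e$, and $K$. Here $A$ is the set of $J$-cosets contained in $L(b)$, and $A'$ is the set of $J$-cosets $P$ with $e \in F_P + b$. For a $K$-coset $Q$, let $\alpha$ and $\alpha'$ be the numbers of members of $A$ and of $A'$ in $Q$. By~\eqref{eq:constant} and the $K$-periodicity of $L(e)$,
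\begin{equation}\label{eq:overlap}
    \text{if $0 < \alpha < k$, $\alpha' > 0$, and $Q$ is not split, then $Q \subseteq L(e)$.}
\end{equation}

\medskip
\noindent\textbf{Case (i): $k$ is composite.}
For a $K$-coset $Q$, let $\varepsilon = [Q \subseteq L(e)]$ and $\eta = [b \in F_Q + e]$. The contribution of $Q$ to $n_b(J) - n_e(K)$ is $\chi(Q) + \alpha + \alpha' - \varepsilon - \eta$. So~\eqref{eq:pair-sum} gives
\[
    d_b(J) - d_e(K) \leq \sum_{Q \in G/K} \tau(Q), \qquad \text{where } \tau(Q) = \alpha + \alpha' - \varepsilon - \eta - \mu(Q).
\]
Note that $\alpha > 0$ implies $\eta = 1$. If $Q$ is split, then $\tau(Q) = -\varepsilon \leq 0$. If it is not split, then
\[
    \tau(Q) = [\alpha > 0] - \eta - \varepsilon + \alpha'/k \leq \alpha'/k.
\]
Suppose that $\tau(Q) > 0$. Then $\varepsilon = 0$ and $\alpha' > 0$, and by~\eqref{eq:overlap} either $\eta = 0$ or $\alpha = k$. In both situations, $e \notin F_h + b$ for every $h \in Q$. Indeed, $e \notin F_h$, so $e \in F_h + b$ would force $b \in F_h + e$ and $b \notin F_h$.

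Let $\xi$ be defined as in Lemma~\ref{lem:surplus} with $x = e$. We have shown that $\sum_Q \tau(Q) \leq \xi/k$. Since $k \geq 4$,
\[
    D = d_e(K) \geq d_b(J) - \xi/4.
\]
If $\xi \leq 3$, this contradicts~\eqref{eq:minimal}. If $\xi \geq 4$, then $J \neq 0$, and Lemma~\ref{lem:surplus} gives $d_b(J) - \xi/4 \geq D + 3\xi/4 - 2 > D$, which is again a contradiction.

\medskip
\noindent\textbf{Case (ii): $k$ is prime.}
Now every $K$-index is $1$ or a prime. We claim that
\begin{equation}\label{eq:nohidden}
    b \notin F_P \quad \text{for every $J$-coset } P \subseteq (L(b)+K) \setminus L(b).
\end{equation}
Suppose that $b \in F_P$, and take $h \in P$. By Lemma~\ref{lem:saturated}(i), there are a basis $b, v_2, \ldots, v_\rho$, weights for $v_2, \ldots, v_\rho$, and elements of the lists, such that these weights and elements sum to $-h$. Note that $\rho \geq 2$. Let $g'$ be the weight of $v_2$, and let $J' = K \cap S_{b_{g'}}$. We may change the weight of $v_2$ to any element of $g' + J'$.
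\begin{itemize}
\item If $J \leq J'$, replace $b$ by a vector that has a weight in $P$. This gives a solution with value in $J$. Changing the weight of $v_2$ makes the value $0$.
\item Otherwise, $J$ and $J'$ are distinct subgroups of prime index, so $J + J' = K$. Give $b$ a weight in $L(b) \cap (h+K)$. This gives a solution with value in $K$. Changing the weights of $b$ and $v_2$ makes the value $0$.
\end{itemize}
Both conclusions are impossible, so~\eqref{eq:nohidden} holds.

Let $P$ be a $J$-coset that belongs to $B_{K/J}$. Clearly $b \in F_{P+K}$. We show that $b \notin F_P + e$. Otherwise,~\eqref{eq:nohidden} implies $e \in F_P + b$ and $e \notin F_P$. Then $P \in A'$, so $P + K$ is not split, and~\eqref{eq:overlap} gives $e \in F_P$, a contradiction.

Ignore none of the lists of $\Sy$. By Lemma~\ref{lem:holes}(ii) and Lemma~\ref{lem:transfer},
\[
    \Delta_{J,K}(e) \geq \Delta_{J,K}(\langle b, e \rangle) + |B_{K/J}| \geq (k-1)\,d_b(J).
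\]
Then~\eqref{eq:identity} and~\eqref{eq:minimal} give
\[
    kD = k\,d_e(K) = d_e(J) + \Delta_{J,K}(e) \geq k(D+1),
\]
which is a contradiction.
\end{proof}

\subsection{Completing the Induction}
\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $\Sy$ be a saturated $\Gamma$-primitive system of dimension $\rho$.

For (I), Lemma~\ref{lem:index}(i) provides a point $b$ with $S_b \neq \Gamma$. By Lemma~\ref{lem:D} and by (I) for $\Sy^b/S_b$, we have $d \leq d_b(S_b) \leq r-2$. So (I) holds for all systems of dimension $\rho$.

For (II), let $S = S_e$ and $J = K \cap S$. By~\eqref{eq:identity} and Lemma~\ref{lem:D},
\[
    \Delta_J(e) = |J|\,d_e(J) - d \geq (|J|-1)d.
\]
If $J = K$, we are done. Otherwise, apply Lemma~\ref{lem:ignore} to $\Sy^e/S$ with $L(e)$ ignored. Together with (I), it gives
\[
    \Delta_{S,K+S}(e) \geq (|K/J|-1)(r-2) \geq (|K/J|-1)d.
\]
Now (II) follows from~\eqref{eq:refine}.

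Finally, (III) follows from Lemma~\ref{lem:ignore} if $X = 0$, and from Lemmas~\ref{lem:refine} and~\ref{lem:D} otherwise.
\end{proof}

\subsection{From Systems to Matroids}\label{subsec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W = w(M)$ and $N = \sum_{g \in G} \rk(w^{-1}(g))$. After passing to $G/H$, we may assume that $W$ has a trivial stabilizer. We need to show that $|W| \geq N - \rk(E) + 1$.

We first reduce to a finite group. We may assume that $G$ is generated by $w(E)$. Let $\pi$ reduce the free part of $G$ modulo an integer so large that $\pi$ is injective on $w(E)$ and on $W + W$. This changes neither $N$ nor $|W|$. Every element of the stabilizer of $\pi(W)$ has the form $\pi(x - y)$ with $x, y \in W$. Injectivity on $W + W$ then gives $W + x = W + y$, so $x = y$. Hence the stabilizer remains trivial, and we may assume that $G$ is finite. If $W = G$, then $G$ is trivial and the bound is obvious. So assume that $W \neq G$.

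By extending the field, we may represent $M$ over an infinite field, in a space $V$ of dimension $\rk(E)$. Let $F_g$ be the span of the elements of weight $g$. Add the single list $L_1 = -(G \setminus W)$. The resulting system has rank $r = \rk(E) + 1$, and its set of values is $W + L_1$, which avoids $0$. If $J \neq 0$, then $W$ is not $J$-periodic. So there are $x \in W$ and $j \in J$ with $x + j \notin W$, and $-j \in W + L_1$. The system is therefore $G$-primitive.

Since $n(G) = r$, the value $m = 1$ is admissible for $\Gamma = G$. The excess is
\[
    d = N + (|G| - |W|) - |G| = N - |W|.
\]
Theorem~\ref{thm:ind}(I) gives $N - |W| \leq \rk(E) - 1$, as required.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Bases of Every Weight}
Theorem~\ref{thm:main} gives a rank condition under which a basis of any prescribed weight exists.

\begin{corollary}\label{cor:cover}
Let $M$ be representable and let $G$ be finite. Suppose that every proper subgroup $H$ of $G$ satisfies
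\[
    \sum_{Q \in G/H} \rk(w^{-1}(Q)) \geq \rk(E) + |G/H| - 1.
\]
Then every element of $G$ is the weight of a basis.
\end{corollary}
\begin{proof}
If $w(M) \neq G$, then its stabilizer $H$ is a proper subgroup. Theorem~\ref{thm:main} then gives $|w(M)| \geq |H|\,|G/H| = |G|$, a contradiction.
\end{proof}

\subsection{Zero-Sum Bases}
\begin{corollary}
Let $M$ be representable, let $G$ be finite, and suppose that no basis of $M$ has weight $0$. Then there is a proper subgroup $H$ such that no basis has its weight in $H$ and
\[
    \sum_{Q \in G/H} \rk(w^{-1}(Q)) \leq \rk(E) + |G/H| - 2.
\]
\end{corollary}
\begin{proof}
Let $H$ be the stabilizer of $w(M)$. Then $w(M)$ avoids $H$, so $|w(M)| \leq |G| - |H|$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclude}
We have proved the Schrijver--Seymour conjecture for all representable matroids and all abelian groups. We have not proved it for non-representable matroids.

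The step that we cannot carry out in an arbitrary matroid is Lemma~\ref{lem:refine} with $\dim X \geq 2$. Its proof contracts, or adds to a weight class, a vector in the intersection of two subspaces. In a general matroid, two flats can fail to be skew without having a common element in any extension, as the V\'amos matroid shows. Lemma~\ref{lem:D} relies on this step only when a composite index occurs. Finding a replacement for it seems to be the main task in settling the full conjecture.

\end{document}
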